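\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\balpha}{\bm{\alpha}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Multiple series expressions for the Newton series which
 interpolate general nested sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 Kawashima expressed the Newton series interpolating a finite multiple
 harmonic sum as a multiple series. We extend his identity, under
 convergence hypotheses alone, to nested sums and matrix products whose
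 terms are arbitrary Newton series. Convergence is automatic for summands
 of exponential type zero. In particular the identity holds for all complex
 indices, on the exact half-plane of convergence. We also obtain a
 $q$-analogue, and a multiple version of Hasse's formula which interpolates
 the duality of multiple zeta values.
\end{abstract}

\section{Introduction}
The multiple zeta values (MZV's) are the numbers
\[
 \zeta(k_1,\ldots,k_p)=\sum_{n_1>\cdots>n_p>0}n_1^{-k_1}\cdots n_p^{-k_p},
\]
where the $k_i$ are positive integers and $k_1\ge2$. Kawashima \cite{K1}
found a large family of relations among them by making the upper limit of a
partial sum into a complex variable. For a multi-index
$\balpha=(\alpha_1,\ldots,\alpha_s)$ of positive integers, he considered the
Newton series $F_{\balpha}(z)$ determined by
\[
 F_{\balpha}(N)=\sum_{N\ge n_1\ge\cdots\ge n_s\ge1}
 n_1^{-\alpha_1}\cdots n_s^{-\alpha_s},\qquad N\in\N=\{0,1,2,\ldots\}.
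\]
In \cite[Theorem 4.4]{K2} he showed that $F_{\balpha}(z)$ equals an explicit
multiple series $G_{\balpha^{\backprime}}(z)$. For instance,
\begin{equation}\label{eq:ex}
 F_{2,1}(z)=\sum_{0<n\le m_1<m_2}\frac1{(n+z)m_1}
 \left(\frac1{m_2}-\frac1{m_2+z}\right).
\end{equation}
The first derivatives of these identities at $z=0$ amount to the duality of
MZV's.

Yamamoto \cite{Y} later derived the values of $G_{\balpha^{\backprime}}$ at
the integers from the formula of Maesaka, Seki and Watanabe \cite{MSW}, and
Takeyama and Tsuruta \cite{TT} proved a $q$-analogue of Kawashima's identity
along the same lines. These proofs use partial fractions and need positive
integer indices. More general sums have also been interpolated: truncated
multiple $L$-values by Kawashima and Tanaka \cite{KT}, and truncated multiple
zeta functions with complex indices by Ihara, Nakamura and Yamamoto
\cite{INY}, who also report independent work of Komori. As far as we know,
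Kawashima's identity has not been extended to those sums. Our aim is to show
that it does not depend on the form of the summands.

Let $F_{f_1,\ldots,f_s}(z)$ be the Newton series which interpolates
$\sum_{N\ge n_1\ge\cdots\ge n_s\ge1}f_1(n_1)\cdots f_s(n_s)$. In Section
\ref{sec:H} we introduce the multiple series
\[
 H_{f_1,\ldots,f_s}(z)=\sum_{0=m_0<m_1<\cdots<m_s}
 \frac{(z)_{m_s}}{m_1\cdots m_s}\prod_{i=1}^s
 \frac{(\Delta^{m_i-m_{i-1}-1}f_i)(z+m_{i-1}+1)}{(m_i-m_{i-1}-1)!},
\]
summed in order of increasing $m_s$. Here $(z)_m=z(z+1)\cdots(z+m-1)$ and
$(\Delta f)(u)=f(u)-f(u+1)$. For $(f_1,f_2)=(u^{-2},u^{-1})$ this is the
right-hand side of (\ref{eq:ex}), and for $f_i=1/(u+x_i)$ it is
\[
 H_{f_1,f_2}(z)=\sum_{0<m_1<m_2}\frac{(z)_{m_2}}{m_1m_2}\,
 \frac{(z+x_2+1)_{m_1}}{(z+x_1+1)_{m_1}(z+x_2+1)_{m_2}}.
\]
Our main result is as follows. Let $f_1,\ldots,f_s$ be any functions which
are holomorphic in $\re u>0$ and are sums of Newton series in some right
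half-plane. Then
\[
 F_{f_1,\ldots,f_s}(z)=H_{f_1,\ldots,f_s}(z)
\]
at every point of $\re z>-1$ where the series $F_{f_j,\ldots,f_s}(z)$ and
$H_{f_1,\ldots,f_j}(z)$, $1\le j\le s$, converge (Theorem \ref{th:nested}).
This is a special case of an identity for matrix products (Theorem
\ref{th:main}). The convergence of the shorter series cannot be omitted
(Example \ref{ex:counter}).

In Section \ref{sec:conv} we prove that both sides converge and agree on
$\re z>-1$ for every summand of exponential type zero, even one which is not
a product. This class is maximal in a natural sense. We also treat truncated
multiple polylogarithms there. Section \ref{sec:complex} gives Kawashima's
identity for all $\balpha\in\C^s$, with the exact abscissa of convergence,
and Section \ref{sec:q} extends the theorem of Takeyama and Tsuruta to
arbitrary holomorphic summands. As an application, we obtain a formula for
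multiple zeta functions which contains both Hasse's series for the Riemann
zeta function and the duality (Proposition \ref{prop:hasse}).

\section{Newton series and finite nested sums}
We keep the notation of \cite{K2}. For a sequence $a$ on $\N$, put
$(\Delta a)(n)=a(n)-a(n+1)$ and $(\nabla a)(n)=(\Delta^na)(0)$. The Leibniz
rule
\begin{equation}\label{eq:leibniz}
 \nabla(ab)(n)=\sum_{l=0}^n\binom nl(\nabla a)(l)\,(\Delta^{n-l}b)(l)
\end{equation}
holds also for matrix-valued sequences. The Newton series of $a$ is
\[
 \calN[a](x)=\sum_{n=0}^\infty(-1)^n(\nabla a)(n)\binom xn
 =\sum_{n=0}^\infty\frac{(-x)_n}{n!}(\nabla a)(n),
\]
and it satisfies $\calN[a](N)=a(N)$ for $N\in\N$. Its growth is governed by
the open set
\[
 \Omega=\{\log(1+t):|t|<1\}
 =\{\lambda:|\im\lambda|<\pi/2,\ \re\lambda<\log(2\cos\im\lambda)\}
\]
and the function $\Psi(w)=\sup_{\lambda\in\Omega}\re(\lambda w)$ on
$\re w\ge0$. This function is subadditive, and
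\[
 \Psi(re^{i\theta})=r\{\cos\theta\log(2\cos\theta)+\theta\sin\theta\}
 \le\pi r/2 .
\]
We need the following classical facts.

\begin{proposition}\label{prop:classical}
 $(\mathrm{i})$ If $\calN[a]$ converges at $x_0\notin\N$, then it converges
 locally uniformly in $\re x>\re x_0$, and
 $\calN[a](x_0+\varepsilon)\to\calN[a](x_0)$ as $\varepsilon\downarrow0$.\\
 $(\mathrm{ii})$ In this case, for each real $\gamma>\re x_0$ there is a $C$
 such that $|\calN[a](\gamma+w)|\le C(1+|w|)^Ce^{\Psi(w)}$ for
 $\re w\ge0$.\\
 $(\mathrm{iii})$ Let $h$ be holomorphic in $\re x\ge\gamma$, and let
 $|h(\gamma+w)|\le Ce^{\Psi(w)-\varepsilon|w|}$ for $\re w\ge0$, with some
 $C,\varepsilon>0$. Then $h$ is the sum of a Newton series in
 $\re x>\gamma$.
\end{proposition}
\begin{proof}
 See \cite[Chapter V]{N2} and \cite[Chapter X]{M}. Part (iii) is N\"orlund's
 expansion theorem, quoted in \cite[Proposition 4.3]{K2}, with the exponent
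 $\beta$ there taken arbitrarily negative. The continuity in (i) is Abel's
 test: the numbers $r_n=\binom{x_0+\varepsilon}n/\binom{x_0}n$ satisfy
 $r_{n+1}/r_n=1-\varepsilon/(n-x_0)$, so their total variation is bounded
 uniformly for $0\le\varepsilon\le1$.
\end{proof}

We also use Carlson's theorem \cite[\S5.81]{T}. It states that a holomorphic
function of exponential type in a closed right half-plane vanishes
identically if it is $O(e^{\tau|w|})$ on the boundary line for some $\tau<\pi$
and vanishes on a set $c+\N$ in that half-plane.

\begin{definition}
 For a function $\phi$ of $s$ variables, we put
 \[
  S_\phi(N)=\sum_{N\ge n_1\ge\cdots\ge n_s\ge1}\phi(n_1,\ldots,n_s),
  \qquad F_\phi(z)=\calN[S_\phi](z).
 \]
 For a square matrix $A(u)$ of functions, we write $M(u)=1-A(u)$. If $M(n)$
 is invertible for all integers $n\ge1$, we put
 \[
  S_A(N)=M(N)^{-1}\cdots M(1)^{-1},\qquad F_A(z)=\calN[S_A](z).
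 \]
\end{definition}

If $\phi=f_1(u_1)\cdots f_s(u_s)$, we use the subscript $f_1,\ldots,f_s$ in
place of $\phi$. If moreover $f_i(u)=u^{-\alpha_i}$, we use the subscript
$\balpha$. Sums and series with empty subscript are equal to $1$. Products
are related to matrices through
\begin{equation}\label{eq:A}
 A=f_1E_{0,1}+f_2E_{1,2}+\cdots+f_sE_{s-1,s},
\end{equation}
where the $E_{i,j}$ $(0\le i,j\le s)$ are the matrix units. For this $A$ and
$i\le j$, the $(i,j)$ entry of $S_A$ is $S_{f_{i+1},\ldots,f_j}$.

\section{Multiple series attached to finite nested sums}\label{sec:H}
In this section we define the multiple series and show that it is itself a
Newton series, attached to a sequence which depends on $z$. Fix $z\in\C$. For
integers $0\le l<m$, consider the linear functional
\[
 K_{l,m}f=\frac{(\Delta^{m-l-1}f)(z+l+1)}{(m-l-1)!}
 =\sum_{l<n\le m}\frac{(-1)^{n-l-1}f(z+n)}{(n-l-1)!\,(m-n)!}.
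\]

\begin{definition}
 We put
 \begin{align*}
  c_\phi(m;z)&=\sum_{0=m_0<\cdots<m_s=m}
  \frac{(K_{m_0,m_1}\otimes\cdots\otimes K_{m_{s-1},m_s})\phi}
  {m_1\cdots m_s},\\
  c_A(m;z)&=\sum_{r\ge0}\ \sum_{0=m_0<\cdots<m_r=m}
  \frac{(K_{m_0,m_1}A)\cdots(K_{m_{r-1},m_r}A)}{m_1\cdots m_r},
 \end{align*}
 where the $i$-th tensor factor acts on the $i$-th variable of $\phi$. These
 sums are finite, and $c_A(0;z)=1$. We define
 \[
  H_\phi(z)=\sum_{m=0}^\infty(z)_m\,c_\phi(m;z),\qquad
  H_A(z)=\sum_{m=0}^\infty(z)_m\,c_A(m;z).
 \]
\end{definition}

Convergence refers to these series in $m$, unless we say otherwise. For the
matrix (\ref{eq:A}), the $(i,j)$ entry of $H_A$ is $H_{f_{i+1},\ldots,f_j}$.

\begin{proposition}\label{prop:key}
 For $N\in\N$, let
 \begin{align*}
  t_{A,z}(N)&=M(z+1)M(z+2)\cdots M(z+N),\\
  t_{\phi,z}(N)&=(-1)^s\sum_{0<n_1<\cdots<n_s\le N}\phi(z+n_1,\ldots,z+n_s).
 \end{align*}
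 Then $(\nabla t_{A,z})(m)=m!\,c_A(m;z)$ and
 $(\nabla t_{\phi,z})(m)=m!\,c_\phi(m;z)$. Hence, term by term,
 \[
  H_A(z)=\calN[t_{A,z}](-z),\qquad H_\phi(z)=\calN[t_{\phi,z}](-z).
 \]
\end{proposition}
\begin{proof}
 Put $c(m)=(\nabla t_{A,z})(m)/m!$, so that $c(0)=1$. Since
 $(\Delta t_{A,z})(N)=t_{A,z}(N)A(z+N+1)$, the rule (\ref{eq:leibniz}) with
 $n=m-1$ gives
 \[
  m\,c(m)=\sum_{l<m}c(l)\,K_{l,m}A .
 \]
 By iteration, $c(m)=c_A(m;z)$. The $(0,s)$ entry for the matrix
 (\ref{eq:A}) gives the assertion when $\phi$ is a product. For fixed $m$,
 both sides are linear in the values of $\phi$ on a finite grid, and every
 function on such a grid is a sum of products. This proves the general case.
\end{proof}

Kawashima's series is recovered as follows.

\begin{proposition}\label{prop:G}
 If $\alpha_1,\ldots,\alpha_s$ are positive integers, then
 \[
  H_{\balpha}(z)=\sum\frac{z}{m_s+z}\prod_{i=1}^s
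  \frac1{(n_{i,1}+z)\cdots(n_{i,\alpha_i-1}+z)\,m_i},
 \]
 where $m_0=0$ and the sum is over
 $m_{i-1}<n_{i,1}\le\cdots\le n_{i,\alpha_i-1}\le m_i$ $(1\le i\le s)$. This
 is the series $G_{\balpha^{\backprime}}(z)$ of \cite{K2}.
\end{proposition}
\begin{proof}
 The functional $K_{l,m}$ sends $(u-x)^{-1}$ to
 $\prod_{l<n\le m}(z+n-x)^{-1}$. Taking the coefficient of $x^{k-1}$, we get
 \[
  K_{l,m}u^{-k}=\frac1{(z+l+1)\cdots(z+m)}
  \sum_{l<n_1\le\cdots\le n_{k-1}\le m}\frac1{(n_1+z)\cdots(n_{k-1}+z)}.
 \]
 The formula now follows from $(z)_m/(z+1)_m=z/(m+z)$. To obtain the form
 used in \cite{K2}, list the variables in decreasing order and write
 $z/\{m_s(m_s+z)\}=1/m_s-1/(m_s+z)$.
\end{proof}

For $\phi=1$, the equation $F_\phi=H_\phi$ reads
$\binom{z+s-1}s=(-1)^s\binom{-z}s$. Thus Proposition \ref{prop:key} exhibits
Kawashima's identity as a weighted form of the reciprocity between weak and
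strict inequalities (see \cite{S}). Algebraically this is the antipode
relation, which was applied to interpolating functions in \cite{KXY,INY}.

\section{Multiple series expressions for the Newton series which interpolate
 finite nested sums}
A product of two Newton series need not be a Newton series. It can have type
$\pi$ on vertical lines, so Carlson's theorem does not apply to it. Uniqueness
nevertheless holds, because $\Psi(e^{i\theta})$ has infinite slope at
$\theta=\pm\pi/2$. The proof adapts the usual proof of Carlson's theorem.

\begin{lemma}\label{lem:unique}
 Let $h$ be a finite sum of products $\calN[a](w+p)\,\calN[b](w+p')$, where
 $p,p'\in\C$ and each Newton series converges in some right half-plane. If
 $h(c+N)=0$ for some $c\in\C$ and all large $N\in\N$, then $h$ vanishes in a
 right half-plane.
\end{lemma}
\begin{proof}
 After adding a large integer to $c$, the function $h(c+w)$ is holomorphic in
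 $\re w\ge0$ and vanishes on $\N$. By Proposition \ref{prop:classical} (ii)
 and the subadditivity of $\Psi$, it is $O((1+|w|)^ke^{2\Psi(w)})$ for some
 integer $k$. Hence
 \[
  g(w)=\frac{h(c+w)}{(1+w)^k\sin\pi w}
 \]
 is holomorphic in $\re w\ge0$, and is $O(e^{2\Psi(w)-\pi|\im w|})$ outside
 the discs $|w-n|<1/4$, $n\in\N$. By the maximum principle it is of
 exponential type. On the imaginary axis $|g|$ is bounded, say by $B$.

 Let $0<\theta<\pi/2$ and $L=-2\log(2\cos\theta)$. On the rays
 $\arg w=\pm\theta$ we have
 \[
  2\Psi(w)-\pi|\im w|=-L\re w-(\pi-2\theta)|\im w|\le-L\re w .
 \]
 So $e^{Lw}g(w)$ is bounded on these rays and on the imaginary axis. The rays
 cut the half-plane into three sectors of opening less than $\pi$. By the
 Phragm\'en--Lindel\"of principle, $e^{Lw}g(w)$ is bounded in each sector,
 and is therefore bounded by $B$ in the half-plane. As $\theta\to\pi/2$ we
 have $L\to\infty$, and we conclude that $g=0$.
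\end{proof}

The lemma is false for three factors, since $e^{\pm\pi iw/3}$ are Newton
series and $\sin\pi w$ is a linear combination of their cubes. The next proof
needs only two factors, whatever the size of the matrix.

\begin{theorem}\label{th:main}
 Let $z\in\C$. Let $A(u)$ be a square matrix which is holomorphic in an open
 right half-plane containing $1$ and $z+1$, and whose entries are sums of
 Newton series in some right half-plane. Suppose that $1-A(n)$ is invertible
 for all integers $n\ge1$. Let $\xi$ be a row vector and $\eta$ a column
 vector. If the vector-valued series $F_A(z)\eta$ and $\xi H_A(z)$ converge,
 then
 \[
  \xi F_A(z)\eta=\xi H_A(z)\eta .
 \]
 In particular, $F_A(z)=H_A(z)$ whenever both sides converge.
\end{theorem}
\begin{proof}
 Write $t_z=t_{A,z}$ and put
 \[
  U(w)=\calN[S_A\eta](w),\qquad T(w)=\calN[\xi t_z](w-z).
 \]
 Then $U(z)=F_A(z)\eta$, and $T(0)=\xi H_A(z)$ by Proposition
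 \ref{prop:key}.

 Suppose that $z\notin\N$. Then $U$ is holomorphic in $\re w>\re z$. The
 equation $U(w-1)=M(w)U(w)$ holds at all positive integers. By Lemma
 \ref{lem:unique} and analytic continuation it holds for $\re w>\re z+1$, and
 by Proposition \ref{prop:classical} (i) also for $w=z+1$. Hence
 \begin{equation}\label{eq:U}
  U(z)=t_z(N)\,U(z+N)\qquad(N\in\N).
 \end{equation}
 Suppose that $-z\notin\N$. Then $T$ is holomorphic in $\re w>0$. The
 equation $T(w)=T(w-1)M(w)$ holds on $z+1+\N$. In the same way it holds for
 $\re w>1$ and for $w=1$. Hence
 \begin{equation}\label{eq:T}
  T(N)=T(0)\,M(1)\cdots M(N)=T(0)\,S_A(N)^{-1}\qquad(N\in\N).
 \end{equation}

 If $z\notin\Z$, both formulas are available, and we consider the scalar
 function $W(w)=T(w)U(w)$. By (\ref{eq:T}) we have $W(N)=T(0)\eta$ for all
 $N\in\N$. Lemma \ref{lem:unique} shows that $W(w)=T(0)\eta$ in a right
 half-plane. For large $N$, (\ref{eq:U}) then gives
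 \[
  T(0)\eta=W(z+N)=\xi\,t_z(N)\,U(z+N)=\xi U(z),
 \]
 as required.

 If $z$ is a positive integer, (\ref{eq:T}) with $N=z$ gives
 $T(0)=\xi S_A(z)$. If $z$ is a negative integer, (\ref{eq:U}) with $N=-z$
 gives $U(z)=t_z(-z)\eta=H_A(z)\eta$. Finally, $F_A(0)=H_A(0)=1$.
\end{proof}

Take the matrix (\ref{eq:A}), with $\xi$ the first and $\eta$ the last unit
vector. We obtain the result announced in the introduction.

\begin{theorem}\label{th:nested}
 Let $z\in\C$. Let $f_1,\ldots,f_s$ be holomorphic in an open right
 half-plane containing $1$ and $z+1$, and sums of Newton series in some right
 half-plane. If $F_{f_j,\ldots,f_s}(z)$ and $H_{f_1,\ldots,f_j}(z)$ converge
 for $1\le j\le s$, then
 \[
  F_{f_1,\ldots,f_s}(z)=H_{f_1,\ldots,f_s}(z).
 \]
\end{theorem}

Some condition must tie the $f_i$ to their values at the integers: for $s=1$,
adding $\sin2\pi u$ to $f_1$ leaves $F$ unchanged and adds $z\sin2\pi z$ to
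$H$. The condition on the shorter series cannot be dropped either.

\begin{example}\label{ex:counter}
 Let $s=7$, $\omega^w=e^{2\pi iw/7}$ and $(\delta h)(w)=h(w)-h(w-1)$. We
 construct a solution of
 \[
  \delta U_{j-1}=f_jU_j,\qquad (\delta T_j)(w)=-f_j(w)T_{j-1}(w-1)
  \qquad(1\le j\le7)
 \]
 with $U_7=T_0=1$. Start from
 \[
  f_2=\cdots=f_6=\omega^w,\qquad U_1=\omega^{6w}(w)_6,\qquad
  T_6=\omega^{6w}(z-w)_6 .
 \]
 The equations determine in turn $U_2,\ldots,U_6,f_7$ and
 $T_5,\ldots,T_1,f_1$. For $1\le j\le6$, the functions
 $\omega^{(j-7)w}U_j$ and $\omega^{-w}f_7$ are polynomials of degree exactly
 $6$ in $w$. Likewise $\omega^{-jw}T_j$ and $\omega^{-w}f_1$ are polynomials
 of degree exactly $6$ in $w-z$. Since $|\omega-1|<1$, all the $f_j$ are
 everywhere convergent Newton series. Each application of $\delta$ costs at
 most one of six consecutive zeros, so $U_j(0)=T_j(z)=0$ for $1\le j\le6$.

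 The two remaining equations have solutions $U_0=e^{2\pi iw}P(w)$ and
 $T_7=e^{2\pi iw}R(w)$, where $P$ and $R$ are polynomials with $P(0)=R(z)=0$.
 For $\phi=f_1(u_1)\cdots f_7(u_7)$ we get $S_\phi(N)=P(N)$ and
 $t_{\phi,z}(N)=e^{2\pi iz}R(z+N)$. Thus both series terminate, with
 $F_\phi(z)=P(z)$ and $H_\phi(z)=e^{2\pi iz}R(0)$. By the equations, the
 polynomial $e^{-2\pi iw}\sum_jT_jU_j$ has period $1$, so it is constant.
 Its values at $w=z$ and $w=0$ give $P(z)=R(0)$. Hence
 \[
  H_\phi(z)=e^{2\pi iz}F_\phi(z).
 \]
 The number $P(z)$ depends polynomially on $z$, and its leading term is a
 non-zero multiple of $\int_0^z(w-z)^6w^6\,dw$. So the two sides differ for
 all but finitely many $z\notin\Z$.
\end{example}

In this example $f_1$ depends on $z$. We do not know whether the shorter
series can be dispensed with in Theorem \ref{th:nested} when the two full
series converge on a whole half-plane.

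\section{Convergence of the two series}\label{sec:conv}
Let $\HH=\{u:\re u>0\}$, and write $|u|=\sum|u_i|$ for $u\in\C^d$.

\begin{definition}
 Let $\ell_1,\ldots,\ell_k$ be linear forms on $\C^d$. A holomorphic function
 $\phi$ on $\HH^d$ has the \emph{exponents} $\ell_1,\ldots,\ell_k$ if for
 every $\varepsilon>0$ there is a $C$ such that
 \[
  |\phi(u)|\le Ce^{\varepsilon|u|}\max_j|e^{\ell_j(u)}|
  \qquad(\re u_1,\ldots,\re u_d\ge\varepsilon).
 \]
 It is of \emph{type zero} if it has the single exponent $0$.
\end{definition}

For example, $u_1^{-\alpha_1}u_2^{-\alpha_2}(u_1+u_2)^{-\alpha_3}$ is of type
zero for all $\alpha_i\in\C$. We begin with two lemmas.

\begin{lemma}\label{lem:expand}
 Let $\gamma$ be real, and let $h(\gamma+u)$ have exponents
 $\lambda_1u,\ldots,\lambda_ku$ with all $\lambda_j\in\Omega$. Let $a$ be a
 sequence with $a(N)=h(N)$ for all $N\in\N$ such that $N>\gamma$. Then
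 $\calN[a](x)$ converges to $h(x)$ for $\re x>\gamma$.
\end{lemma}
\begin{proof}
 Choose $\gamma'$ with $\gamma<\gamma'<\re x$ and no integer in
 $(\gamma,\gamma']$. Since $\Omega$ is open, we have
 $\re(\lambda_jw)\le\Psi(w)-\varepsilon|w|$ for some $\varepsilon>0$. By
 Proposition \ref{prop:classical} (iii), $h=\calN[b]$ to the right of
 $\gamma'$ for some sequence $b$. Then $a-b$ is supported on the integers
 $n\le\gamma$. The Newton series of the characteristic sequence of $\{n\}$ is
 $\binom xn\sum_{l\ge0}(-1)^l\binom{x-n}l$, which converges to $0$ for
 $\re x>n$.
\end{proof}

The second lemma is N\"orlund's principal sum \cite{N1}, with parameters.

\begin{lemma}\label{lem:sum}
 Let $\phi(u,v)$, where $u\in\HH$ and $v\in\HH^d$, have exponents
 $\lambda_ju+\ell_j(v)$ with $|\im\lambda_j|<2\pi$. For $a,b\in\HH$ and
 $0<c<\min\{1,\re a,\re b\}$, put
 \[
  \Sigma_a^b\phi=\frac1{2\pi i}\int_{-c-i\infty}^{-c+i\infty}
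  \left(\frac\pi{\sin\pi\beta}\right)^2\int_a^b\phi(u+\beta,v)\,du\,d\beta .
 \]
 This function of $(a,b,v)$ is holomorphic and has the exponents
 $\lambda_ja+\ell_j(v)$ and $\lambda_jb+\ell_j(v)$. It satisfies
 \[
  \Sigma_b^a\phi=-\Sigma_a^b\phi,\qquad
  \Sigma_a^{a+N}\phi=\sum_{n=0}^{N-1}\phi(a+n,v)\quad(N\in\N).
 \]
\end{lemma}
\begin{proof}
 On the segment from $a$ to $b$ we have $|u|\le|a|+|b|$ and
 $|e^{\lambda u}|\le\max\{|e^{\lambda a}|,|e^{\lambda b}|\}$. The kernel is
 $O(e^{-2\pi|\im\beta|})$. So the integral converges locally uniformly, is
 independent of $c$, and has the stated exponents. The antisymmetry is clear.
 Let $P$ be a primitive of $\phi(\cdot,v)$. As the kernel has period $1$,
 \[
  \Sigma_a^{b+1}\phi-\Sigma_a^b\phi
  =\frac1{2\pi i}\left(\int_{\re\beta=1-c}-\int_{\re\beta=-c}\right)
  \left(\frac\pi{\sin\pi\beta}\right)^2P(b+\beta)\,d\beta .
 \]
 This is the residue at $\beta=0$, namely $P'(b)=\phi(b,v)$.
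\end{proof}

To include polylogarithms we add one summation variable. For $\mu\in\C$, let
\[
 H^\mu_\phi(z)=\sum_{m=0}^\infty(z)_m\sum_{l=0}^m
 e^{\mu(z+l)}\frac{(1-e^\mu)^{m-l}}{(m-l)!}\,c_\phi(l;z).
\]
Then $H^0_\phi=H_\phi$. By (\ref{eq:leibniz}) and Proposition \ref{prop:key},
\begin{equation}\label{eq:mu}
 H^\mu_\phi(z)=e^{\mu z}\,\calN[N\mapsto e^{\mu N}t_{\phi,z}(N)](-z).
\end{equation}

\begin{theorem}\label{th:conv}
 Let $\phi(u)=e^{\lambda_1u_1+\cdots+\lambda_su_s}g(u)$, where $g$ is of type
 zero on $\HH^s$. Put $\sigma_j=\lambda_1+\cdots+\lambda_j$, and suppose that
 $|\im\sigma_j|<\pi/2$ for $0\le j\le s$.\\
 $(\mathrm{i})$ There are $\mu$ with $\mu+\sigma_s-\sigma_j\in\Omega$ for
 $0\le j\le s$. For each of them, $H^\mu_\phi(z)$ converges in $\re z>-1$,
 and it equals $F_\phi(z)$ at every point of this half-plane where
 $F_\phi(z)$ converges.\\
 $(\mathrm{ii})$ If all $\sigma_j$ lie in $\Omega$, then $F_\phi(z)$
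 converges in $\re z>-1$.\\
 $(\mathrm{iii})$ If $\phi$ is of type zero, then $F_\phi(z)$ and
 $H_\phi(z)$ converge and are equal in $\re z>-1$.
\end{theorem}
\begin{proof}
 Put $u_{s+1}=b$ and $\lambda_{s+1}=0$. Define $\Phi_0=\phi$ and
 \[
  \Phi_j(a,u_{j+1},\ldots,u_{s+1})=-\Sigma_a^{u_{j+1}}\Phi_{j-1}
  \qquad(1\le j\le s),
 \]
 where the operator acts on the variable $u_j$. By Lemma \ref{lem:sum} and
 induction, $\Phi_j$ has the exponents
 \[
  \sigma_ia+(\sigma_{j+1}-\sigma_i)u_{j+1}+\sum_{k>j+1}\lambda_ku_k
  \qquad(0\le i\le j).
 \]
 The lemma applies at each step because $|\im(\sigma_j-\sigma_i)|<\pi$. Thus
 $T_\phi(a,b):=\Phi_s$ has the exponents $\sigma_ia+(\sigma_s-\sigma_i)b$,
 $0\le i\le s$. The last two formulas of the lemma give
 \begin{equation}\label{eq:values}
  T_\phi(z+1,z+1+N)=t_{\phi,z}(N),\qquad T_\phi(N+1,1)=S_\phi(N)
 \end{equation}
 for $N\in\N$ and $\re z>-1$. For the second equation, note that
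 $-\Sigma_{N+1}^{u_{j+1}}$ is the sum over $u_{j+1}\le u_j\le N$ when
 $u_{j+1}\le N+1$ is a positive integer.

 For large $L>0$, the number $\mu=-\sigma_s-L$ satisfies the condition in
 (i). Given any such $\mu$, apply Lemma \ref{lem:expand} to
 $h(x)=e^{\mu x}T_\phi(z+1,z+1+x)$, with $\gamma=-1-\re z$ and $x=-z$. By
 (\ref{eq:mu}) and (\ref{eq:values}), the series $H^\mu_\phi(z)$ converges
 and
 \[
  H^\mu_\phi(z)=T_\phi(z+1,1).
 \]
 The right-hand side agrees with $F_\phi$ on $\N$. Suppose that $F_\phi$
 converges at a point $z\notin\N$ with $\re z>-1$. By Proposition
 \ref{prop:classical} (ii) and Carlson's theorem,
 $F_\phi(w)=T_\phi(w+1,1)$ for $\re w>\re z$. By Proposition
 \ref{prop:classical} (i), this holds at $w=z$ too. This proves (i).

 Part (ii) is Lemma \ref{lem:expand} for $h(x)=T_\phi(x+1,1)$ and
 $\gamma=-1$. Part (iii) is the case $\lambda_i=\mu=0$.
\end{proof}

For a truncated multiple polylogarithm, the summand is
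$\prod y_i^{n_i}n_i^{-\alpha_i}$. We take for $\sigma_j$ the principal
logarithm of $x_j=y_1\cdots y_j$. Then (i) applies whenever all $\re x_j>0$,
and (ii) whenever all $|1-x_j|<1$.

If we ask for convergence at all multi-indices, as in Kawashima's theory, the
class of functions of type zero cannot be enlarged.

\begin{proposition}\label{prop:max}
 Let $a(1),a(2),\ldots$ be complex numbers. The Newton series of
 \[
  N\mapsto\sum_{N\ge n_1\ge\cdots\ge n_s\ge1}
  a(n_1)^{\alpha_1}\cdots a(n_s)^{\alpha_s}
 \]
 converges in $\re z>-1$ for every multi-index $\balpha$ of positive integers
 if and only if $a$ is the restriction of a function of type zero on $\HH$.
\end{proposition}
\begin{proof}
 Sufficiency follows from Theorem \ref{th:conv} (iii). Conversely, let $E_k$
 be the Newton series for $\balpha=(k)$, and put $g_k(u)=E_k(u)-E_k(u-1)$.
 Then $g_k$ is holomorphic on $\HH$ and $g_k(n)=a(n)^k$. Lemma
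 \ref{lem:unique} gives $g_{k+1}=g_1g_k$, so that $g_k=g_1^k$. By Proposition
 \ref{prop:classical} (ii), $|g_1(u)|^k\le C_{k,\varepsilon}e^{2|u|}$ for
 $\re u\ge\varepsilon$. Since $k$ is arbitrary, $g_1$ is of type zero.
\end{proof}

\section{Multi-indices with complex entries}\label{sec:complex}
Let $\balpha\in\C^s$ and $\balpha'=(\alpha_2,\ldots,\alpha_s)$. Powers are
defined by $-\pi<\arg u\le\pi$. By the previous section, $H_{\balpha}$ is
holomorphic in $\re z>-1$. Let $\rho(\balpha)$ be the least $j$ such that
\[
 z^{-\alpha_j}H_{\alpha_{j+1},\ldots,\alpha_s}(z)
\]
has no holomorphic extension to a neighbourhood of $0$. If there is no such
$j$, put $\rho(\balpha)=\infty$.

\begin{theorem}\label{th:complex}
 Let $\balpha\in\C^s$.\\
 $(\mathrm{i})$ The series $H_{\balpha}(z)$ converges for every
 $z\ne-1,-2,\ldots$, and is holomorphic in $\C\setminus(-\infty,-1]$.\\
 $(\mathrm{ii})$ The abscissa of convergence of $F_{\balpha}$ is
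 $-\rho(\balpha)$, and
 \[
  F_{\balpha}(z)=H_{\balpha}(z)\qquad
  (\re z>-\rho(\balpha),\ z\ne-1,-2,\ldots).
 \]
 $(\mathrm{iii})$ If all $\re\alpha_i>0$ and $\re z>-1$, then
 $H_{\balpha}(z)$ converges absolutely as a series in $m_1,\ldots,m_s$.
\end{theorem}
\begin{proof}
 (i) Let $T_{\balpha}$ be the function from the proof of Theorem
 \ref{th:conv}, with $T_\emptyset=1$. For $a\in\HH$ and $b\in a+1+\N$,
 separating the terms with $n_1=1$ in $t_{\balpha,a-1}$ gives
 \begin{equation}\label{eq:rec}
  T_{\balpha}(a,b)=T_{\balpha}(a+1,b)-a^{-\alpha_1}T_{\balpha'}(a+1,b).
 \end{equation}
 By Carlson's theorem this holds for all $a,b\in\HH$. We use (\ref{eq:rec})
 to define $T_{\balpha}(a,b)$ recursively for $\re a\le0$, $-a\notin\N$. It
 remains of type zero in $b\in\HH$. The same recursion shows that the first
 equation of (\ref{eq:values}) remains true whenever $\re(z+1+N)>0$. Lemma
 \ref{lem:expand} with $\gamma=-1-\re z$ now shows that $H_{\balpha}(z)$
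 converges to $T_{\balpha}(z+1,1)$ for every $z\ne-1,-2,\ldots$. In
 particular,
 \begin{equation}\label{eq:diff}
  H_{\balpha}(z)=H_{\balpha}(z+1)-g(z+1),\qquad
  g(z):=z^{-\alpha_1}H_{\balpha'}(z).
 \end{equation}
 Holomorphy in the cut plane follows by induction on $s$.

 (ii) Write $\rho=\rho(\balpha)$. We claim that $H_{\balpha}$ is holomorphic
 in $\re z>-\rho$ apart from removable singularities, that it is
 $O(e^{\varepsilon|z|})$ for every $\varepsilon>0$ in each smaller closed
 half-plane, and that it is singular at $-\rho$ if $\rho<\infty$. We use
 induction on $s$, the case $s=0$ being trivial.

 If $\rho=1$, the first two assertions hold because
 $H_{\balpha}(z)=T_{\balpha}(z+1,1)$. The third follows from (\ref{eq:diff}),
 since $g$ is singular at $0$ and $H_{\balpha}$ is not.

 Let $\rho>1$. The function $H_{\balpha'}$ is holomorphic at $0$, and it does
 not vanish identically because $H_{\balpha'}(1)=1$. Since $g$ is holomorphic
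 at $0$, it follows that $\alpha_1\in\Z$. By induction, $g$ has the three
 properties with $\rho(\balpha')=\rho-1$ in place of $\rho$. Repeated use of
 (\ref{eq:diff}) gives the first two for $H_{\balpha}$. If $\rho<\infty$,
 then $H_{\balpha}$ is regular at $1-\rho$ and $g$ is not, so $H_{\balpha}$
 is singular at $-\rho$. This proves the claim.

 By Lemma \ref{lem:expand}, $F_{\balpha}$ converges to $H_{\balpha}$ in
 $\re z>-\rho$. By Proposition \ref{prop:classical} (i), the singularity
 excludes any larger half-plane.

 (iii) Put $x=\re z$. We have $|(z)_m|\le C(x+1)_{m-1}$ for $m\ge1$, and
 \[
  \Delta^ku^{-\alpha}=\frac1{\Gamma(\alpha)}\int_0^\infty
  e^{-ut}(1-e^{-t})^kt^{\alpha-1}dt\qquad(\re u,\ \re\alpha>0).
 \]
 So the multiple series is dominated, up to a constant, by
 $\sum_m(x+1)_{m-1}c_{\re\balpha}(m;x)$ written out as a multiple series,
 whose terms are all positive. If $x\ne0$, this is $H_{\re\balpha}(x)/x$. If
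 $x=0$, it is minus the termwise derivative of $\calN[t_{\re\balpha,0}]$ at
 the point $0$, which lies inside its half-plane of convergence.
\end{proof}

For a non-empty multi-index of positive integers, $H_{\balpha}$ has a simple
zero at $0$ by Proposition \ref{prop:G}. Then $\rho(\balpha)$ is the first $j$
with $\alpha_j\ge2$, or $s$ if there is none. This is the number $\alpha_1^*$
of \cite{K2}, so we recover Kawashima's theorem with its half-plane. For
complex indices the abscissa is more delicate. By the case $s=1$ of
Proposition \ref{prop:hasse} below, $H_\beta'(0)=\beta\zeta(\beta+1)$. Hence
the abscissa of $F_{2,\beta}$ is less than $-1$ exactly when $\beta+1$ is a
zero of the Riemann zeta function.

\section{A $q$-analogue}\label{sec:q}
Let $0<|q|<1$ and $(z;q)_m=\prod_{l=0}^{m-1}(1-zq^l)$. We write
$g[x_1,\ldots,x_k]$ for the divided difference of $g$ at $x_1,\ldots,x_k$.

\begin{theorem}\label{th:q}
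 Let $g_1,\ldots,g_s$ be holomorphic in $|u|<R$, where $R>|q|$. Let $F(z)$ be
 the series $\sum_{n\ge0}b_n\prod_{l=0}^{n-1}(z-q^l)$ determined by
 \[
  F(q^N)=\sum_{N\ge n_1\ge\cdots\ge n_s\ge1}\ \prod_{i=1}^sq^{n_i}g_i(q^{n_i})
  \qquad(N\in\N).
 \]
 Then for $|z|<R/|q|$ we have
 \[
  F(z)=\sum_{0=m_0<m_1<\cdots<m_s}q^{m_s}(z;q)_{m_s}\prod_{i=1}^s
  \frac{g_i[zq^{m_{i-1}+1},\ldots,zq^{m_i}]}{1-q^{m_i}}.
 \]
 Both series converge, the second in order of increasing $m_s$.
\end{theorem}
\begin{proof}
 Let $D$ be the disc $|x|<R/|q|$, which contains $1$ and $z$. Put
 $U_s=T_0=1$, and define holomorphic functions on $D$ by
 \begin{align*}
  U_{j-1}(qx)-U_{j-1}(x)&=qx\,g_j(qx)\,U_j(qx),&U_{j-1}(1)&=0,\\
  T_j(x)-T_j(qx)&=qx\,g_j(qx)\,T_{j-1}(x),&T_j(z)&=0.
 \end{align*}
 These equations are solved by dividing the $n$-th Taylor coefficient of the
 right-hand side by $\pm(1-q^n)$ and choosing the constant term. Then
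 $U_0(q^N)=F(q^N)$. The function $W=\sum_jT_jU_j$ satisfies $W(qx)=W(x)$, so
 it is constant. Hence $U_0(z)=W(z)=W(1)=T_s(1)$.

 Let $x_0,x_1,\ldots\in D$ tend to $0$, and put $p_m(x)=\prod_{l<m}(x-x_l)$.
 Every holomorphic $h$ on $D$ is the locally uniform sum of
 $\sum_mh[x_0,\ldots,x_m]\,p_m(x)$. Indeed, the remainder is
 \[
  \frac1{2\pi i}\oint\frac{p_m(x)}{p_m(y)}\frac{h(y)}{y-x}\,dy,
 \]
 taken over a circle about $0$ in $D$ which encloses $x$ and the nodes, and it
 tends to zero geometrically. With $x_l=q^l$ this gives $U_0=F$.

 Now take $x_l=zq^l$ and write $T_j=\sum_mc_j(m)p_m$. We have
 $p_m(x)-p_m(qx)=(1-q^m)x\,p_{m-1}(x)$. The equation for $T_j$ and the
 Leibniz rule for divided differences give $c_j(0)=0$ and
 \[
  (1-q^m)\,c_j(m)=\sum_{l<m}c_{j-1}(l)\,q^{m-l}g_j[zq^{l+1},\ldots,zq^m]
  \qquad(j\ge1).
 \]
 Iterating this and using $p_m(1)=(z;q)_m$, we see that $T_s(1)$ is the
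 stated multiple series.
\end{proof}

Take $R=1$ and $g_i(u)=(1-q)^{\alpha_i-1}(1-u)^{-\alpha_i}$. For $0<q<1$ and
positive integers $\alpha_i$, the computation in Proposition \ref{prop:G}
turns Theorem \ref{th:q} into the identity of Takeyama and Tsuruta
\cite[Section 3]{TT}. The theorem extends it to all $\balpha\in\C^s$.

\section{A formula for multiple zeta functions}
We finally differentiate at $z=0$. We use the series defining $\zeta$ also
for complex arguments, and write $\zeta^\star$ for the same series with weak
inequalities between the $n_i$.

\begin{proposition}\label{prop:hasse}
 For every $\balpha\in\C^s$, the two series
 \[
  \sum_{0=m_0<n_1\le m_1<\cdots<n_s\le m_s}(m_s-1)!\prod_{i=1}^s
  \frac{(-1)^{n_i-m_{i-1}-1}\,n_i^{-\alpha_i}}
  {m_i\,(n_i-m_{i-1}-1)!\,(m_i-n_i)!}
 \]
 $($in order of increasing $m_s)$ and
 $-\sum_{n\ge1}(\nabla S_{\balpha})(n)/n$ converge to $H'_{\balpha}(0)$. This
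 is an entire function of $\balpha$. If all $\re\alpha_i>1$, it equals
 \[
  \sum_{1\le i\le j\le s}(-1)^{j-1}\alpha_i\,
  \zeta(\alpha_j,\ldots,\alpha_i+1,\ldots,\alpha_1)\,
  \zeta^\star(\alpha_{j+1},\ldots,\alpha_s).
 \]
\end{proposition}
\begin{proof}
 If a Newton series converges in $\re x>-1$, then
 $\calN[a]'(0)=-\sum_{n\ge1}(\nabla a)(n)/n$. Apply this to
 $\calN[S_{\balpha}](x)=T_{\balpha}(x+1,1)$ and
 $\calN[t_{\balpha,0}](x)=T_{\balpha}(1,x+1)$. Since $T_{\balpha}(a,a)=0$,
 their derivatives at $0$ are opposite. By Proposition \ref{prop:key},
 \[
  H'_{\balpha}(0)=-\sum_{n\ge1}\frac{(\nabla S_{\balpha})(n)}n
  =\sum_{m\ge1}(m-1)!\,c_{\balpha}(m;0),
 \]
 which is the first assertion. The estimates in the construction of
 $T_{\balpha}$ are locally uniform in $\balpha$, so this value is entire.

 Let all $\re\alpha_i>1$. Denote by $\zeta(\,\cdot\,;z)$ the series $\zeta$
 with each $n_i$ in the summand replaced by $n_i+z$. For the matrix
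 (\ref{eq:A}) we have $S_A(N)=t_{A,N}(L)\,S_A(N+L)$. Taking the $(0,s)$ entry
 and letting $L\to\infty$, we obtain
 \begin{equation}\label{eq:hurwitz}
  H_{\balpha}(z)=\sum_{j=0}^s(-1)^j\zeta(\alpha_j,\ldots,\alpha_1;z)\,
  \zeta^\star(\alpha_{j+1},\ldots,\alpha_s)
 \end{equation}
 for $z=N\in\N$. The right-hand side is holomorphic in $\re z>-1$ and bounded
 in $\re z\ge0$. By Carlson's theorem, (\ref{eq:hurwitz}) holds for
 $\re z>-1$. Differentiation at $z=0$ completes the proof.
\end{proof}

The right-hand side of (\ref{eq:hurwitz}) is the known expression of the
interpolating function by Hurwitz series; see \cite{KXY} for integer indices
and \cite[Proposition 2.1]{INY} for its counterpart with complex indices.

For $s=1$, Proposition \ref{prop:hasse} is Hasse's formula \cite{H}:
\[
 \alpha\,\zeta(\alpha+1)=\sum_{m=1}^\infty\frac1m\sum_{n=1}^m
 (-1)^{n-1}\binom{m-1}{n-1}n^{-\alpha}\qquad(\alpha\in\C).
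\]
For positive integer indices, Proposition \ref{prop:G} shows that the equality
of the two series is the relation
$F'_{\balpha}(0)=G'_{\balpha^{\backprime}}(0)$. By \cite[Section 5]{K2}, these
relations together are equivalent to the duality of MZV's.

\end{document}
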